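# Dirichlet expansions and exact sampling for Wright–Fisher diffusions with general selection and mutation

Claude

*Autonomous unpublished manuscript*

## Abstract

Sant, Jenkins and Ruggiero recently wrote the Wright–Fisher transition function, under genic selection and parent-independent mutation, as a mixture of standard Dirichlet laws with weights generated by an explicit dual process. They asked whether frequency-dependent selection can be treated similarly, and whether the resulting sampler can be made exact.

We extend their theorem to all polynomial frequency-dependent selection, reversible or not, using a Pólya urn dual that coincides with theirs in the genic case. We then derive a second expansion, whose weights come from a renewal process. It covers all Lipschitz fitness functions under parent-independent mutation. With the Dirichlet parameters evaluated at the arrival point, it also covers every $C^2$ drift pointing strictly into the simplex, and hence every mutation matrix with positive off-diagonal rates. In both settings it yields an exact sampler whose expected cost is bounded at small times and linear in the horizon. Under parent-independent mutation the cost is at most quadratic in the strength of selection and cubic in the number of alleles.

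## 1 Introduction

The Wright–Fisher (WF) diffusion describes allele frequencies in a large population subject to genetic drift, mutation and selection (Ethier and Kurtz, 1986, Ch. 10). Inference from allele-frequency time series needs access to its transition law, which has no closed form.

In the neutral model with parent-independent mutation, this law is a mixture of Dirichlet distributions (Griffiths, 1980; Tavaré, 1984; Ethier and Griffiths, 1993). Jenkins and Spanò (2017) turned the mixture into an exact sampler, whose cost grows as the time increment shrinks. Selection of gradient form can then be added by rejection from neutral paths (Jenkins and Spanò, 2017; García-Pareja et al., 2021; Sant et al., 2023). Blanchet et al. (2026) give exact samplers of finite expected cost without a gradient condition, but they assume uniform ellipticity, which fails on the simplex.

Under diploid selection there is a spectral expansion (Steinrücken et al., 2013), and a mixture expansion whose dual rates involve intractable normalising constants (Barbour et al., 2000). The closest work to ours is Sant, Jenkins and Ruggiero (2026), henceforth SJR, who remove those constants when selection is genic. All three results rest on reversibility. For non-reversible polynomial drifts, Bernstein duality gives access to moments (Cordero et al., 2022; Hummel, 2026; Angtuncio Hernández, 2026). Deriving a transition function expansion from it is listed as an open problem in Hummel (2026, Sec. 2.4).

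In this paper we prove three results, none of which needs reversibility.

1. Theorem 3.4 extends the main theorem of SJR from constant to polynomial fitness functions. This includes diploid selection and multi-player evolutionary games.
2. Theorem 4.1 gives an expansion for Lipschitz fitness functions, and for parent-dependent mutation combined with $C^2$ selection.
3. Theorem 4.5 gives an exact sampler for all these models, together with a bound on its expected cost.

The last two results come from one observation. A suitably slowed and discounted multinomial–Dirichlet kernel is a subsolution of the forward equation, and the mass it loses can be sampled and restarted.

Section 2 sets out the model and earlier representations. Section 3 develops the urn dual. Section 4 contains the renewal expansion and the sampler, and Section 5 discusses what remains open.

## 2 The model and earlier representations

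### 2.1 The WF diffusion with general mutation and selection

Let $K\ge2$, $|x|=\sum_i|x_i|$, $\Delta_K=\{x\in[0,1]^K:|x|=1\}$ and $\Sigma_{ij}(x)=x_i(\delta_{ij}-x_j)$. We consider the generator

$$
\mathcal A=\frac12\sum_{i,j}\Sigma_{ij}(x)\partial_{ij}+\frac12\sum_i\Big[\alpha_i(x)-\theta x_i+x_i\Big(\sigma_i(x)-\sum_jx_j\sigma_j(x)\Big)\Big]\partial_i ,
\tag{2.1}
$$

where $\sum_i\alpha_i(x)\equiv\theta$, under one of two assumptions.

**(A)** The vector $\alpha\in[0,\infty)^K$ is constant. For some $S$, we have $|\sigma_i(x)|\le S$ and $|\sigma_i(x)-\sigma_i(y)|\le S|x-y|$ for all $i,x,y$.

**(B)** Each $\alpha_i$ is $C^2$, $\alpha_*:=\min_{i,x}\alpha_i(x)>0$, and $\sigma=0$.

In (B), selection is absorbed into $\alpha$. Indeed, let $b$ be any $C^2$ drift with $\sum_ib_i=0$ and $b_i>0$ on $\{x_i=0\}$. Then $\alpha_i(x)=2b_i(x)+\theta x_i$ satisfies (B) for large $\theta$. Thus (B) covers every mutation matrix with positive off-diagonal rates, together with any $C^2$ fitness functions.

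We use the following fact (Ethier and Kurtz, 1986, Thm 8.2.8). If the drift is Lipschitz and its $i$th component is nonnegative on $\{x_i=0\}$, then the closure of $\mathcal A$ generates a Feller semigroup $(P_t)$ on $C(\Delta_K)$, and the polynomials form a core.

We write $\nu f=\int f\,d\nu$. Let $\gamma_a$ be the gamma law of shape $a$ and rate one, with $\gamma_0=\delta_0$. For nonzero $a\in[0,\infty)^K$, the Dirichlet law $\Pi_a$ is the law of $Z/|Z|$ with $Z\sim\bigotimes_i\gamma_{a_i}$. Its density, when all $a_i>0$, is $\pi_a$. The multinomial mass function is $\mathrm{MN}(\cdot\,;m,x)$. For a family $(g_n)$ indexed by $n\in\mathbb Z_+^K$, put

$$
\mathcal Dg_n=\sum_i\frac{n_i}{|n|}\,g_{n-e_i},\qquad\text{and let}\qquad \lambda_m=\frac{m(m+\theta-1)}2 .
$$

### 2.2 The genic expansion and its limitations

Suppose that $\alpha$ and $\sigma\ge0$ are constant. Theorem 4.1 of SJR states that

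$$
P_t(x,\cdot)=\sum_{\ell\in\mathbb Z_+^K}b_\ell(t;x)\,\Pi_{\alpha+\ell}.
\tag{2.2}
$$

Here $b_\cdot(t;x)$ is the time-$t$ law of the chain with rates

$$
q(n,n-e_i)=\tfrac12n_i(\theta+|n|-1),\qquad q(n,n+e_i)=\tfrac12\sigma_i(\alpha_i+n_i),
\tag{2.3}
$$

entering from infinity in direction $x$. Their duality function cancels the exponential factor in the stationary density, and their proof exchanges the initial and terminal points by reversibility. For (2.1), the stationary density is generally unknown and reversibility fails. Their sampler is also approximate, since it replaces the entrance boundary by a large finite state or by a Gaussian limit.

### 2.3 Forward identities

We work instead with the action of $\mathcal A$ on measures. The first lemma is Duhamel's formula.

**Lemma 2.1.** *Let $(u_t)_{0\le t\le T}$ and $(r_t)_{0<t\le T}$ be measurable families of finite measures with $\sup_t\|u_t\|<\infty$ and $\int_0^T\|r_t\|\,dt<\infty$. Suppose that $u_tf=u_0f+\int_0^t(u_\tau\mathcal Af-r_\tau f)\,d\tau$ for all polynomials $f$. Then*

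$$
u_0P_t=u_t+\int_0^tr_\tau P_{t-\tau}\,d\tau,\qquad t\le T.
$$

*Proof.* The hypothesis extends to the domain of the closure of $\mathcal A$, and it makes $u$ weakly continuous. Take $f$ in that domain. The increment of $\tau\mapsto u_\tau P_{t-\tau}f$ over $[t',t'']$ equals

$$
\int_{t'}^{t''}\big(u_\tau P_{t-t'}\mathcal Af-u_{t''}P_{t-\tau}\mathcal Af-r_\tau P_{t-t'}f\big)\,d\tau .
$$

Sum over a partition of $[0,t]$ and let the mesh tend to zero. ∎

For constant $\alpha$, let $\mathcal A_\alpha$ be (2.1) with $\sigma=0$. Let $V_i\phi(x)$ be $x_i$ times the derivative of $\phi$ in direction $e_i-x$, set to zero where that derivative does not exist. Under (A),

$$
\mathcal A=\mathcal A_\alpha+\tfrac12\sum_i\sigma_iV_i .
$$

The first identity below is a form of the classical neutral duality.

**Lemma 2.2.** *Let $\alpha$ be constant, $a=\alpha+n\ne0$ and $Z\sim\bigotimes_i\gamma_{a_i}$. For polynomial $f$ and Lipschitz $\phi$,*

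$$
\Pi_{\alpha+n}\mathcal A_\alpha f=\lambda_{|n|}(\mathcal D-1)\Pi_{\alpha+n}f,
\tag{2.4}
$$

$$
\Pi_aV_i\phi=\mathbb E\big[(Z_i-a_i)\phi(Z/|Z|)\big]=a_i(\Pi_{a+e_i}-\Pi_a)\phi .
\tag{2.5}
$$

*The right side of (2.4) is read as zero when $\lambda_{|n|}=0$.*

*Proof.* If all $\alpha_i>0$, then $\mathcal A_\alpha$ is symmetric in $L^2(\Pi_\alpha)$, and

$$
\mathcal A_\alpha x^n=\tfrac12\sum_in_i(a_i-1)x^{n-e_i}-\lambda_{|n|}x^n .
$$

This gives (2.4), and the general case follows by continuity in $\alpha$. For (2.5), note that $(V_i\phi)(z/|z|)=z_i\partial_{z_i}\phi(z/|z|)$. Integrate by parts in $z_i$ and use $z\gamma_a(dz)=a\gamma_{a+1}(dz)$. All three terms vanish if $a_i=0$. ∎

## 3 Pólya urn duality

### 3.1 The dual process

In this section $\alpha$ is constant and each $\sigma_i$ is a polynomial of degree at most $d$. As in the work on Bernstein duality cited above, we expand in the Bernstein basis:

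$$
\sigma_i(x)=\sum_{|k|=d}\sigma_{i,k}\,\mathrm{MN}(k;d,x).
$$

Adding a common constant to the $\sigma_i$ leaves $\mathcal A$ unchanged, so we may assume $0\le\sigma_{i,k}\le\bar\sigma$ with $\bar\sigma>0$. Constants $C$ in this section depend only on $K,\theta,d,\bar\sigma$.

**Definition 3.1.** Let $(N_t)$ be the chain on $\mathbb Z_+^K$ that counts balls of $K$ colours and has two kinds of events in state $n$.

- At rate $\lambda_{|n|}$, a uniformly chosen ball is removed.
- At rate $\bar\sigma(\theta+|n|+d)/2$, a *selection event* occurs. We make $d+1$ successive draws from a Pólya urn with initial weights $\alpha+n$. The first $d$ draws, with colour counts $k$, are added to the state. The last draw, of colour $i$, is added with probability $\sigma_{i,k}/\bar\sigma$.

If $\theta=0$ we omit the state $0$, which cannot then be reached. Write $b_{n\ell}(t)=\mathbb P(N_t=\ell\mid N_0=n)$.

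For $d=0$ the rates are exactly (2.3). For $d=1$, which includes diploid selection, the first draw is a partner and the second is retained according to its fitness against that partner.

The duality takes the form of an intertwining in the sense of Rogers and Pitman (1981).

**Proposition 3.2.** *For every state $n$ and $t\ge0$, we have $\Pi_{\alpha+n}P_t=\sum_\ell b_{n\ell}(t)\Pi_{\alpha+\ell}$.*

*Proof.* Let $a=\alpha+n$, and let $p_a(k)$ be the law of the counts in $d$ Pólya draws. Conjugacy gives

$$
\mathrm{MN}(k;d,y)\,\Pi_a(dy)=p_a(k)\,\Pi_{a+k}(dy).
\tag{3.1}
$$

Apply the generator of $N$ to $n\mapsto\Pi_{\alpha+n}f$, with $f$ a polynomial. Removals contribute $\Pi_a\mathcal A_\alpha f$, by (2.4). Selection events contribute

$$
\frac12\sum_{i,k}p_a(k)\sigma_{i,k}(a_i+k_i)(\Pi_{a+k+e_i}-\Pi_{a+k})f+\frac{\bar\sigma(|a|+d)}2\Big(\sum_kp_a(k)\Pi_{a+k}-\Pi_a\Big)f .
$$

The second term vanishes by (3.1). By (2.5) and (3.1), the first is $\frac12\sum_i\Pi_a(\sigma_iV_if)$. The total is therefore $\Pi_a\mathcal Af$, which is bounded in $n$.

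The chain does not explode, because its upward jumps are bounded and occur at linear rate. By Dynkin's formula, $u_t=\mathbb E\,\Pi_{\alpha+N_t}$ satisfies the hypothesis of Lemma 2.1 with $r=0$. ∎

### 3.2 Entrance from infinity

Like Barbour et al. (2000), we construct the entrance law by coupling. Comparing the chains at first passage times keeps the argument short.

**Proposition 3.3.** *For $t>0$ and $x\in\Delta_K$, the limit*

$$
b_\ell(t;x)=\lim_{|n|\to\infty,\ n/|n|\to x}b_{n\ell}(t)
\tag{3.2}
$$

*exists for every $\ell$ and defines a probability mass function.*

*Proof.* *Step 1: tightness.* All moments of $|N_t|$ are finite, by comparison with a linear birth process. By Jensen's inequality, $M(t)=\mathbb E|N_t|$ satisfies $M'\le-M^2/2+C(1+M)\le-M^2/4+C$. Hence, uniformly in $N_0$,

$$
\mathbb E|N_t|\le 4/t+C.
\tag{3.3}
$$

For $1\le j\le|n|$, let $T_j$ be the hitting time of level $j$ by $|N|$, and put $N^{(j)}=N_{T_j}$. Downward jumps have size one, so

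$$
\mathbb P(T_j>\varepsilon)\le(4/\varepsilon+C)/j .
$$

*Step 2: the composition at high levels.* Let $B_j$ count the selection events between $T_j$ and $T_{j-1}$. At any level at least $j\ge2$, the next event is a selection event with probability at most $C/j$. If $B_j\ge i$, then at least $i$ of the first $(d+2)i$ events in this period are selection events. A union bound gives

$$
\mathbb P(B_j\ge i\mid N^{(j)})\le(C/j)^i .
\tag{3.4}
$$

From now on $j$ is large enough that $C/j\le1/2$.

We can write $N^{(j-1)}=N^{(j)}-e_I+O(B_j)$, where $I$ is the colour of a uniformly chosen ball of $N^{(j)}$. Thus $N^{(j-1)}/(j-1)-N^{(j)}/j$ is a martingale difference of size $O(1/j)$, plus a term of $L^1$ norm $O(1/j^2)$. Summing over levels,

$$
\mathbb E\big|N^{(j)}/j-n/|n|\big|\le Cj^{-1/2}.
\tag{3.5}
$$

*Step 3: coupling.* Take two copies $N,N'$ at their first visits to level $j$. Pair their balls so that exactly $D_j=|N^{(j)}-N'^{(j)}|/2$ pairs have different colours. Run both copies with the same events. A removal deletes a pair. A Pólya draw copies the same pair, or the same component of $\alpha$, in both urns. The retention step uses a common uniform variable.

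Each selection event adds identical balls to both copies unless some draw copies a discordant pair. This has conditional probability at most $(d+1)D_j/j$. If it happens, run the copies independently until each reaches level $j-1$.

Without such a failure, the number of discordant pairs cannot increase. If the failure occurs at the $i$th selection event, each copy is at most $(d+1)i+1$ levels above $j-1$. By (3.4), the expected increase in discordant pairs is then at most $Ci$. Finally, with probability at least $(1-C/j)D_j/j$ the first event removes a discordant pair. Therefore

$$
\mathbb E\big[D_{j-1}\mid N^{(j)},N'^{(j)}\big]\le D_j\Big(1-\frac{1-C/j}{j}+\frac Cj\sum_{i\ge1}i\Big(\frac Cj\Big)^i\Big)\le D_j\Big(1-\frac1j+\frac C{j^2}\Big).
$$

It follows that $\mathbb ED_j/j\le C\,\mathbb ED_J/J$ whenever $J\ge j$.

Now start the copies from $n$ and $n'$, run them independently to level $J=\min(|n|,|n'|)$, and couple them from there. By (3.5),

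$$
\mathbb P\big(N^{(j)}\ne N'^{(j)}\big)\le Cj\Big(J^{-1/2}+\big|n/|n|-n'/|n'|\big|\Big).
$$

So for each fixed large $j$, the law of $N^{(j)}$ converges in total variation in the regime (3.2).

*Step 4: fixed times.* Only finitely many states can jump to $\ell$. The forward equation therefore gives $|\partial_tb_{n\ell}(t)|\le C_\ell$, uniformly in $n$ and $t$. By the strong Markov property, for $\varepsilon<t$,

$$
\big|b_{n\ell}(t)-\mathbb E\,b_{N^{(j)}\ell}(t)\big|\le C_\ell\,\varepsilon+(4/\varepsilon+C)/j .
$$

Choosing $\varepsilon$ small and then $j$ large shows, with Step 3, that $b_{n\ell}(t)$ is Cauchy. The limit has mass one by (3.3). ∎

**Theorem 3.4.** *Let $\alpha\in[0,\infty)^K$ and let $\sigma_1,\dots,\sigma_K$ be arbitrary polynomials. Then (2.2) holds for all $t>0$ and $x\in\Delta_K$, with the weights (3.2) of the chain in Definition 3.1.*

*Proof.* Let $|n|\to\infty$ and $n/|n|\to x$ in Proposition 3.2. Since $\Pi_{\alpha+n}\to\delta_x$ weakly and $(P_t)$ is Feller, the left side converges weakly to $P_t(x,\cdot)$. The right side converges in total variation, by Proposition 3.3 and Scheffé's lemma. ∎

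## 4 A renewal representation of the transition function

### 4.1 An expansion for general drifts

The urn dual makes infinitely many jumps as it enters from infinity, which is awkward for simulation. We now replace it by a process with a deterministic ball count and finitely many restarts.

Put $c=2\theta+6K$. We define a function $\Phi$, components $F_n$ and a time scale $h$ as follows.

- Under (A), let $\Phi=1$, $F_n=\Pi_{\alpha+n}$ and $h^{-1}=36c(c+48S^2)$.
- Under (B), let $\eta=\min(1,\alpha_*)/6$ and

$$
\Phi(y)=\exp\Big(\sum_iy_i^{1-\eta}\Big),\qquad F_n(dy)=\Phi(y)\,\pi_{\alpha(y)+n}(y)\,dy .
$$

In case (B), $h\le1/(36c^2)$ is a small constant fixed in (4.9).

Throughout this section, constants $C$ are absolute under (A). Under (B) they depend only on $K$, $\alpha_*$ and $\|\alpha\|_{C^2}$, as does $h$.

For $0<t\le h$ define

$$
\rho(t)=\frac{h^{-1/4}t^{-3/4}}{12c},\qquad v(t)=\frac2t+4\rho(t),
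$$

$$
\omega_\ell(t;x)=\frac{e^{-(t/h)^{1/4}}}{\Phi(x)}\Big(1-\big|v(t)-|\ell|\big|\Big)_+\mathrm{MN}(\ell;|\ell|,x),\qquad u_t(x,\cdot)=\sum_\ell\omega_\ell(t;x)F_\ell .
$$

Set $\omega_\ell(t;x)=0$ and $u_t=0$ for $t\notin(0,h]$.

**Theorem 4.1.** *Assume (A) or (B).*

*(i) There are nonnegative kernels $r_t$, given explicitly in (4.11)–(4.12), such that $r_tf=u_t\mathcal Af-\partial_tu_tf$ for polynomial $f$ and almost every $t\in(0,h)$. Moreover,*

$$
R(x;d\tau,dy)=\mathbf 1_{\{0<\tau<h\}}\,r_\tau(x,dy)\,d\tau+\delta_h(d\tau)\,u_h(x,dy)
$$

*is a probability kernel.*

*(ii) Let $T_0=0$ and $Y_0=x$. Given the past, let $(T_{j+1}-T_j,Y_{j+1})$ have law $R(Y_j;\cdot)$. Then, for all $t>0$ and $x\in\Delta_K$,*

$$
P_t(x,\cdot)=\sum_\ell\tilde b_\ell(t;x)\,F_\ell,\qquad \tilde b_\ell(t;x)=\mathbb E\sum_{j\ge0}\omega_\ell(t-T_j;Y_j).
\tag{4.1}
$$

*Under (A), this is a probability mixture of standard Dirichlet laws. The increments $T_{j+1}-T_j$ are then independent copies of $h\min(\mathcal E^4,1)$, with $\mathcal E$ standard exponential.*

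Several ingredients have a history. The kernel $\sum_{|\ell|=m}\mathrm{MN}(\ell;m,x)\Pi_{\alpha+\ell}$ is the Bernstein–Durrmeyer kernel of approximation theory (see Berens et al., 1992). Freezing coefficients at the arrival point is the classical parametrix device, which Blanchet et al. (2026) use with a signed defect. Reading a nonnegative defect as a Markov kernel is an idea from Monte Carlo methods for partial differential equations (see Ermakov et al., 1989). The boundary weight $\prod_iy_i^{\alpha_i(y)-1}$, and the logarithmic terms it produces, appear in Epstein and Mazzeo (2016). The factor $\Phi$ is introduced here to dominate those terms.

The proof, given in Section 4.3, rests on three lemmas.

### 4.2 Inequalities for gamma laws

We lift measures to $[0,\infty)^K\setminus\{0\}$ and write $y=z/|z|$. The notation $\nu\simeq\nu'$ means that $\nu$ and $\nu'$ have the same image under $z\mapsto y$.

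First let $\alpha$ be constant. Put $a=\alpha+n$, $m=|n|\ge3$, $c_i=2\alpha_i+6$ and $g_n=\bigotimes_i\gamma_{a_i}$. Define operators acting on the index $n$ by

$$
\mathcal Kg_n=\sum_in_i(g_{n-e_i}-g_n),\qquad\mathcal Bg_n=\sum_ia_i(g_{n+e_i}-g_n),\qquad\mathcal H=\mathcal K+\mathcal B .
$$

Set $g_n^{(1)}=\mathcal Hg_n$, $g_n^{(2)}=(\mathcal H^2+2\mathcal H)g_n$ and

$$
\chi_n(z)=\sum_i\Big(\frac{n_i(a_i-1)}{z_i}+z_i-n_i-a_i+c_i\Big),
$$

where the fraction is zero if $n_i=0$.

**Lemma 4.2.** *The following hold.*

*(a) $g_n^{(1)}\simeq m(\mathcal D-1)g_n$ and $g_n^{(2)}\simeq m(m-1)(\mathcal D-1)^2g_n$.*

*(b) $g_n^{(1)}+cg_n\ge\chi_ng_n$ and $g_n^{(2)}+2cg_n^{(1)}+c^2g_n\ge0$.*

*(c) $\chi_n\ge c/2$ and $|z-a|\le\chi_n+\sqrt{|a|\chi_n}$, both $g_n$-almost everywhere.*

*Proof.* (a) We have $\mathcal Bg_n=(|z|-|a|)g_n\simeq0$, because $|z|$ and $y$ are independent under $g_n$. Hence $\mathcal Hg_n\simeq\mathcal Kg_n=m(\mathcal D-1)g_n$. A coordinatewise computation gives $\mathcal{BK}=\mathcal{KB}-\mathcal B-\mathcal K$, so $\mathcal H^2g_n\simeq(\mathcal K^2-\mathcal K)g_n$. Therefore

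$$
g_n^{(2)}\simeq(\mathcal K^2+\mathcal K)g_n=m(m-1)(\mathcal D-1)^2g_n .
$$

(b) Write $\mathcal H=\sum_i\mathcal H_i$, with one term per coordinate. Since $c=\sum_ic_i$,

$$
(\mathcal H+c)^2+2\mathcal H=\sum_{i\ne j}(\mathcal H_i+c_i)(\mathcal H_j+c_j)+\sum_i\big[(\mathcal H_i+c_i)^2+2\mathcal H_i\big].
$$

So it suffices to prove both inequalities for a single coordinate, whose index we drop except in $c_i$. Put

$$
p=n+a,\qquad\mu=\sqrt{n(a-1)},\qquad w=\frac{\mu^2}z,\qquad\zeta=\frac{(z-\mu)^2}z,\qquad\delta=p-2\mu .
$$

Then $n-1\le\mu\le a$ and $0\le\delta\le\alpha+2$. Consequently

$$
\chi:=w+z-p+c_i=\zeta+c_i-\delta\ge\zeta+\alpha+4 .
\tag{4.2}
$$

Suppose $\alpha>0$. Relative to $\gamma_a$, the measures $n\gamma_{a-1}$, $a\gamma_{a+1}$, $n(n-1)\gamma_{a-2}$ and $a(a+1)\gamma_{a+2}$ have densities $w$, $z$, $w^2-(p-2)w/z$ and $z^2$. Expanding $\mathcal H$ and $\mathcal H^2$ shows that $g_n^{(1)}$ has density $\chi-c_i$ and that $g_n^{(2)}$ has density $(\chi-c_i)^2-Q$, where

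$$
Q=\frac{(p-2)w}z-4w+p=2\zeta\,\frac\mu z+(\delta-2)\frac{\mu^2}{z^2}+\delta .
\tag{4.3}
$$

It remains to prove $Q\le\chi^2$. Note that $\mu^2-(p-2)=(n-1)(a-2)\ge0$ for $n\ge1$.

If $n\le2$, then $p\le\alpha+4$, and $Q\le w^2+p\le(w+\alpha+2)^2\le\chi^2$.

If $n\ge3$, then $\mu\ge2$ and $\mu/z\le2+\zeta/\mu$. With $\delta'=(\delta-2)_+\le\alpha$, we obtain

$$
Q\le\Big(\frac2\mu+\frac{\delta'}{\mu^2}\Big)\zeta^2+(4+2\alpha)\zeta+5\alpha+2 .
$$

The coefficient of $\zeta^2$ equals $\max\{2/\mu,(p-2)/\mu^2\}\le1$. So $Q\le\chi^2$ by (4.2).

When $\alpha=0$, the second inequality follows by weak continuity. In the first, the only change is a nonnegative atom at zero when $n=1$.

(c) The first claim follows from (4.2). In one coordinate, $(z-\mu)^2\le(\mu+|z-\mu|)\zeta$ gives $|z-\mu|\le\zeta+\sqrt{\mu\zeta}$. Since $0\le a-\mu\le\alpha+1$, we get $|z-a|\le\chi+\sqrt{a\chi}$. Sum over coordinates and apply the Cauchy–Schwarz inequality. ∎

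Next we dominate these measures by laws that are easy to sample. If $a_i\le4$, let $\hat\gamma_i=\frac17\sum_{k=0}^6\gamma_{\alpha_i+k}$. Otherwise let $\hat\gamma_i$ be the gamma law of shape $a_i/2$ and rate $1/2$. Put

$$
\epsilon_i=\frac14\Big(\frac{n_i}m+\frac{c_i}c\Big),\qquad\nu_n^\alpha=\bigotimes_i\big((1-\epsilon_i)\gamma_{a_i}+\epsilon_i\hat\gamma_i\big).
$$

For case (B), let $\nu_n^*$ be the product of the gamma laws of shapes $\eta(1+n_i)$ and rate $\eta$.

**Lemma 4.3.** *(a) With an absolute constant $C$,*

$$
g_n+\mathcal Dg_n+\frac{|g_n^{(1)}|+\mathcal D|g_n^{(1)}|}c+\frac{|g_n^{(2)}|}{c^2}\le C\nu_n^\alpha .
$$

*(b) Uniformly in $n$ and $\alpha\in[\alpha_*,\theta]^K$, we have $\prod_i(1+z_i^{-\eta})\,\nu_n^\alpha\le C\nu_n^*$.*

*Proof.* Let $\Psi(q)=q-1-\log q$. By Stirling's formula, a gamma law of shape $k\ge1$ and mean $M$ has density comparable, up to absolute constants, to

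$$
\sqrt k\,z^{-1}e^{-k\Psi(z/M)}.
\tag{4.4}
$$

(a) We first show that in one coordinate each of

$$
g_n,\qquad g_{n-1},\qquad|g_n^{(1)}|/c_i,\qquad|g_{n-1}^{(1)}|/c_i,\qquad|g_n^{(2)}|/c_i^2
$$

is at most $C\hat\gamma_i$. Terms with index $n-1$ are omitted if $n=0$. For $a\le4$ this holds because all the measures involved are combinations of $\gamma_\alpha,\dots,\gamma_{\alpha+6}$ with bounded coefficients.

For $a>4$, put $q=z/a$ and $J=q+1/q-2$. Then $|\chi-c_i|\le c_i+aJ$, and (4.3) gives $-2q^{-2}\le Q\le\chi^2$. Also $\gamma_{a-1}\le q^{-1}\gamma_a\le(2+J)\gamma_a$. Replacing $n$ by $n-1$ increases $\chi$ by at most $2$ and leaves it positive. So each of the five measures is at most $C(1+aJ)^2\gamma_a$.

By (4.4), $\gamma_a\le Ce^{-a\Psi(q)/2}\hat\gamma_i$. It therefore suffices to bound $(1+aJ)^2e^{-a\Psi(q)/2}$. For $q\ge1/2$, use $J\le C\Psi(q)$. For $q<1/2$, use $1+aJ\le2a/q$ and $e^{-a\Psi(q)/2}\le(eq)^2e^{-(a/2-2)\Psi(1/2)}$.

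Now return to $K$ coordinates. For a set $I$ of coordinates, let $\hat g_I$ be $g_n$ with the factors in $I$ replaced by $\hat\gamma_i$, and let $\epsilon_I=\prod_{i\in I}\epsilon_i$. The left side of (a) is bounded by a sum of product measures, each altering at most two factors of $g_n$. Each altered coordinate carries a weight $n_i/m$ or $c_i/c$, and both are at most $4\epsilon_i$. So the left side is at most $C\sum_{|I|\le2}\epsilon_I\hat g_I$. Since $\sum_i\epsilon_i=1/2$, we also have $\nu_n^\alpha\ge\frac12\sum_I\epsilon_I\hat g_I$.

(b) Since $\gamma_a\le C\hat\gamma_i$, it suffices to compare $(1+z^{-\eta})\hat\gamma_i$ with the corresponding factor of $\nu_n^*$. Every gamma law occurring in $\hat\gamma_i$ has shape at least $\eta(2+n)$ and rate at least $1/2>\eta$. This settles any bounded range of $n$.

For large $n$, use $\partial_M\{M\Psi(z/M)\}=\log(M/z)$ to get

$$
(1+n)\Psi\big(z/(1+n)\big)\le a\Psi(q)+C(1+|\log q|).
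$$

Also $z^{-\eta}\le q^{-\eta}$ and $|\log q|\le C(1+\Psi(q))$. By (4.4), the ratio of the two densities is at most $C\exp\{(C-a/3)\Psi(q)\}$, which is bounded once $n$ is large. ∎

We now fix notation for both cases.

- Under (A), set $\nu_n=\nu_n^\alpha$ and $\Omega=1$.
- Under (B), set $\nu_n=\nu_n^*$ and $\Omega(z)=\prod_i(1+z_i^{-\eta})$. Define $g_n$, $g_n^{(1)}$ and $g_n^{(2)}$ by evaluating their Lebesgue densities at $\alpha=\alpha(y)$ and multiplying by $\Phi(y)$. Evaluate $\chi_n$ at $\alpha(y)$ too.

Lemma 4.2 remains true under (B). Its parts (b) and (c) are pointwise statements. Part (a) is an identity between integrals along rays, on which $\alpha(y)$ and $\Phi(y)$ are constant.

In both cases the image of $g_n$ is $F_n$, and $\Omega$ times the left side of Lemma 4.3(a) is at most $C\nu_n$.

**Lemma 4.4.** *For $m=|n|\ge c$ and polynomial $f$,*

$$
F_n\mathcal Af=\lambda_m(\mathcal D-1)F_nf+\int f(y)E_n(z)\,g_n(dz),
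\tag{4.5}
$$

*with $E_n$ given by (4.6) or (4.8). Moreover, $g_n$-almost everywhere,*

$$
-\Lambda_m\chi_n\le E_n\le\Lambda_m\Omega\chi_n,
$$

*where $\Lambda_m=2S\sqrt{m/c}$ under (A) and $\Lambda_m=Cm^{3/4}$ under (B).*

*Proof.* *Case (A).* Apply (2.4), and (2.5) with $\phi=\sigma_if$. This gives (4.5) with

$$
E_n(z)=\frac12\sum_i\big[(z_i-a_i)\sigma_i(y)-V_i\sigma_i(y)\big].
\tag{4.6}
$$

We have $|V_i\sigma_i|\le2Sy_i$ and $|a|\le2m$. By Lemma 4.2(c),

$$
|E_n|\le\tfrac S2\big(\chi_n+\sqrt{2m\chi_n}\big)+S\le S\chi_n\big(1+\sqrt{m/c}\big)\le\Lambda_m\chi_n .
$$

*Case (B), the identity.* Extend $\alpha$ homogeneously of degree zero, and identify $F_n$ with its density. Fix an interior point $y^0$, put $\alpha^0=\alpha(y^0)$, and write $F_n=\pi_{\alpha^0+n}e^W$. Let $\psi$ be the digamma function and $L_k=\log y_k-\psi(a_k)$. The derivatives of $W$ at $y=y^0$ are

$$
\begin{aligned}
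W_i&=(1-\eta)y_i^{-\eta}+\sum_kL_k\,\partial_i\alpha_k,\\
W_{ij}&=-\eta(1-\eta)\delta_{ij}y_i^{-1-\eta}+\frac{\partial_i\alpha_j}{y_j}+\frac{\partial_j\alpha_i}{y_i}+\sum_k\big[L_k\,\partial_{ij}\alpha_k-\psi'(a_k)\,\partial_i\alpha_k\,\partial_j\alpha_k\big].
\end{aligned}
\tag{4.7}
$$

Let a star denote the formal adjoint on the simplex. Since $\mathcal A=\mathcal A_{\alpha^0}+\frac12(\alpha-\alpha^0)\cdot\nabla$, at $y^0$ we have

$$
\mathcal A^*F_n=\mathcal A_{\alpha^0}^*F_n-\tfrac12F_n\sum_i\partial_i\alpha_i .
$$

Symmetry gives $\mathcal A^*_{\alpha^0}(\pi_{\alpha^0}\phi)=\pi_{\alpha^0}\mathcal A_{\alpha^0}\phi$. Take $\phi$ proportional to $y^ne^W$ and apply the product rule. We find $\mathcal A^*F_n=\lambda_m(\mathcal D-1)F_n+E_nF_n$ at $y^0$, where

$$
E_n=\frac12\sum_{i,j}\Sigma_{ij}(W_{ij}+W_iW_j)+\sum_i\Big(\frac{\alpha_i-\theta y_i}2+n_i-my_i\Big)W_i-\frac12\sum_i\partial_i\alpha_i .
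\tag{4.8}
$$

As $y^0$ was arbitrary, (4.7)–(4.8) define $E_n$ throughout the interior.

Next, $F_n\mathcal Af-f\mathcal A^*F_n$ is the divergence of the tangent vector field with components

$$
\tfrac12F_n\Big\{\sum_i\Sigma_{ji}(\partial_if-fW_i)-f\,(n_j-my_j)\Big\},\qquad j=1,\dots,K.
$$

For fixed $n$ and $f$, the $j$th component is $O\big(y_j^{\alpha_*-\eta}\prod_{i\ne j}y_i^{\alpha_*-\eta-1}\big)$. So the flux through the boundary of $\{\min_jy_j\ge\varepsilon\}$ vanishes as $\varepsilon\downarrow0$. The bounds below, with Lemma 4.3, show that $E_nF_n$ is integrable. This proves (4.5).

*Case (B), the bounds.* We first claim that $(z_i-n_i)^2\le Cz_i\chi_n$. This is immediate from (4.2) if $n_i=0$. If $n_i\ge1$, use the notation of Lemma 4.2 in coordinate $i$. Then $\mu^2\ge\alpha_*$, $|n_i-\mu|\le\theta+1$ and $1/z_i\le(2+\zeta/\mu)/\mu$. The claim follows from $(z_i-n_i)^2/z_i\le2\zeta+2(n_i-\mu)^2/z_i$.

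Lemma 4.2(c) gives $|z|\le C(m+\chi_n)$. Hence

$$
|n_i-my_i|\le|n_i-z_i|+y_i\big||z|-m\big|\le C\sqrt{y_i(m+\chi_n)\chi_n}.
$$

As $\eta\le1/2$, this gives $|n_i-my_i|\,y_i^{-\eta}\le C\sqrt m\,\chi_n$. Combined with $|n_i-my_i|\le m$, it also gives $|n_i-my_i|\le C\sqrt{m\chi_n}$.

Put $L=\log m+\sum_k|\log y_k|$, so that $|L_k|\le CL$. Using $|\Sigma_{ij}|\le\min(y_i,y_j)$ in (4.8), we obtain

$$
E_n=\frac{1-\eta}2\sum_i(\alpha_i-\eta)y_i^{-\eta}+O\big(L^2+\sqrt m\,\chi_n+L\sqrt{m\chi_n}\big).
$$

By Young's inequality, $L\sqrt{m\chi_n}\le m^{3/4}\chi_n+m^{1/2}+L^4$. The error term is therefore at most $C(m^{3/4}\chi_n+L^4)$.

Since $\alpha_i-\eta\ge5\alpha_*/6$, the quantity $CL^4$ is at most the leading positive sum plus $C'\log^4m$. This gives the lower bound. The upper bound follows because $y_i^{-\eta}=|z|^\eta z_i^{-\eta}\le Cm^{3/4}\chi_n\Omega$. ∎

### 4.3 Proof of the expansion

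*Proof of Theorem 4.1.* *Step 1: parameters.* For $0<t\le h$, put

$$
m=\lceil v(t)\rceil,\qquad s=m-v(t),\qquad\kappa=3c\rho=\frac{d}{dt}(t/h)^{1/4}.
$$

From $t\le h\le1/(36c^2)$ we get $\rho\ge3c$ and $4\rho\le m\le3/t$. We also need

$$
\Lambda_m\le\rho(t)\qquad\text{for all }0<t\le h .
\tag{4.9}
$$

Under (A), this follows from $\Lambda_m\le2S\sqrt{3/(ct)}$, $\rho\ge(ht)^{-1/2}/(12c)$ and $h^{-1}\ge1728cS^2$. Under (B), $\Lambda_m\le C(3/t)^{3/4}$, so (4.9) holds once $h$ is small enough. We fix such an $h$.

Define

$$
\xi=\frac1m\Big[\rho\Big(v+\frac1t\Big)+\frac{(\theta-1)v+s(1-s)}2+2c\rho s\Big],\qquad\beta=\frac{s(m+\theta-2-2\rho)}{2m}.
$$

Then $\xi\ge(\rho-\frac12)(1-\frac1m)\ge\rho-1$. Since $1/t\le v/2$, also $\xi\le\frac32\rho+\frac12\theta+\frac12c$. With $\theta\le c/2$, $\rho\ge3c$ and $m\ge4\rho$, we conclude that

$$
2c\le\xi\le2\rho,\qquad0\le\beta\le1 .
\tag{4.10}
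$$

*Step 2: the defect.* For indices of size $m$ or $m-1$, let $\tilde g_n=E_ng_n+\rho\,(g_n^{(1)}+cg_n)$. For $|n|=m$, let

$$
\begin{aligned}
U_{t,n}&=(1-s)g_n+s\,\mathcal Dg_n,\\
G_{t,n}&=2c\rho\,g_n+\xi g_n^{(1)}+\beta g_n^{(2)}+(1-s)\tilde g_n+s\,\mathcal D\tilde g_n .
\end{aligned}
\tag{4.11}
$$

Removing a uniformly chosen ball from a multinomial sample leaves a multinomial sample. This gives the first relation below, and we define $r_t$ by the second:

$$
u_t(x,\cdot)\simeq\frac{e^{-(t/h)^{1/4}}}{\Phi(x)}\sum_{|n|=m}\mathrm{MN}(n;m,x)\,U_{t,n},\qquad r_t(x,\cdot)\simeq\frac{e^{-(t/h)^{1/4}}}{\Phi(x)}\sum_{|n|=m}\mathrm{MN}(n;m,x)\,G_{t,n}.
\tag{4.12}
$$

The map $t\mapsto u_tf$ is continuous on $(0,h]$, and smooth wherever $v(t)\notin\mathbb Z$. At such times $\partial_tU_{t,n}=|v'|(\mathcal D-1)g_n$. Put

$$
\bar\lambda=(1-s)\lambda_m+s\lambda_{m-1}=\tfrac12\big[v(v+\theta-1)+s(1-s)\big].
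$$

By Lemma 4.4, $u_t\mathcal A-\partial_tu_t$ has the form (4.12) with summand

$$
(\bar\lambda-|v'|)(\mathcal D-1)g_n+s\lambda_{m-1}(\mathcal D-1)^2g_n+\kappa U_{t,n}+(1-s+s\mathcal D)(E_ng_n).
$$

By Lemma 4.2(a),

$$
(1-s+s\mathcal D)(g_n^{(1)}+cg_n)\simeq v(\mathcal D-1)g_n+s(m-1)(\mathcal D-1)^2g_n+cU_{t,n}.
$$

Add $\rho$ times the left side to the summand and subtract $\rho$ times the right side. The summand becomes

$$
2c\rho\,g_n+\big(\bar\lambda-|v'|-\rho v+2c\rho s\big)(\mathcal D-1)g_n+s\big(\lambda_{m-1}-\rho(m-1)\big)(\mathcal D-1)^2g_n+(1-s+s\mathcal D)\tilde g_n .
$$

Now $|v'|=2/t^2+3\rho/t$, so $v^2/2-|v'|-\rho v=\rho(v+1/t)$. The two middle coefficients are thus $m\xi$ and $m(m-1)\beta$. By Lemma 4.2(a), the summand has the same image as $G_{t,n}$. Hence $r_t=u_t\mathcal A-\partial_tu_t$.

*Step 3: positivity and domination.* Lemma 4.4, Lemma 4.2(b) and (4.9) give

$$
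0\le\tilde g_n\le2\rho\,\Omega\,(g_n^{(1)}+cg_n).
$$

The first three terms of $G_{t,n}$ can be rearranged as

$$
\beta\big(g_n^{(2)}+2cg_n^{(1)}+c^2g_n\big)+(\xi-2c\beta)\big(g_n^{(1)}+cg_n\big)+\big(2c\rho-c\xi+c^2\beta\big)g_n .
$$

Each of these is nonnegative, by Lemma 4.2 and (4.10). Lemma 4.3 now provides a constant $C_*$, absolute under (A), such that

$$
0\le U_{t,n}\le C_*\nu_n,\qquad0\le G_{t,n}\le C_*\kappa(t)\,\nu_n .
\tag{4.13}
$$

In particular $\|u_t\|\le C_*$ and $\int_0^h\|r_t\|\,dt\le C_*$.

*Step 4: the initial condition.* We claim that $u_t(x,\cdot)\to\delta_x$ weakly as $t\downarrow0$. Under (A) this is the law of large numbers.

Under (B), apply the mean value theorem in the parameter $\alpha$, followed by Lemma 4.3. This gives

$$
\big\|F_n-\Phi\,\Pi_{\alpha(n/m)+n}\big\|\le C\int|y-n/m|\Big(\log m+\sum_k|\log z_k|\Big)\nu_n^*(dz)\le\frac{C\log m}{\sqrt m}.
$$

The last step is the Cauchy–Schwarz inequality, since $y$ has law $\Pi_{\eta(\mathbf 1+n)}$ under $\nu_n^*$. The claim again follows from the law of large numbers, with the factor $1/\Phi(x)$ cancelling $\Phi$ in the limit.

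*Step 5: renewal.* Lemma 2.1, with initial measure $\delta_x$, now gives

$$
P_t(x,\cdot)=u_t(x,\cdot)+\int_0^t\!\!\int r_\tau(x,dy)\,P_{t-\tau}(y,\cdot)\,d\tau,\qquad0<t\le h .
\tag{4.14}
$$

Taking total masses at $t=h$ shows that $R$ is a probability kernel, which completes (i). Using $P_t=P_hP_{t-h}$ when $t>h$, we obtain for every $t>0$

$$
P_t(x,\cdot)=u_t(x,\cdot)+\int_{\{\tau<t\}}R(x;d\tau,dy)\,P_{t-\tau}(y,\cdot).
$$

After $j$ iterations, the remainder has mass $\mathbb P(T_j<t)$.

Only finitely many $F_\ell$ occur in $u_h$, and each has positive mass. So $p_*:=\inf_xu_h(x,\Delta_K)>0$. Each increment of $(T_j)$ equals $h$ with conditional probability at least $p_*$. Hence $T_j\to\infty$ almost surely, and (4.1) follows.

Under (A), $u_t(x,\Delta_K)=e^{-(t/h)^{1/4}}$ for every $x$. This identifies the law of the increments and gives $p_*=e^{-1}$. ∎

### 4.4 Exact sampling from the transition law

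By (4.13), each renewal step can be drawn by rejection. No infinite series and no unknown normalising constant is involved.

> **Algorithm 1.** Exact simulation from $P_t(x,\cdot)$ under (A) or (B).
>
> *Input:* $x\in\Delta_K$ and $t>0$.
>
> 1. Set $T=\min(t,h)$.
> 2. Draw a standard exponential $\mathcal E$ and set $\tau=\min(h\mathcal E^4,T)$. Draw $n\sim\mathrm{MN}(\cdot\,;\lceil v(\tau)\rceil,x)$, and then $z\sim\nu_n$.
> 3. If $\tau<T$, accept with probability $\dfrac1{C_*\kappa(\tau)}\dfrac{dG_{\tau,n}}{d\nu_n}(z)$. If $\tau=T$, accept with probability $\dfrac1{C_*}\dfrac{dU_{T,n}}{d\nu_n}(z)$. On rejection, return to step 2.
> 4. Replace $x$ by $z/|z|$ and $t$ by $t-\tau$. If $t=0$, output $x$. Otherwise return to step 1.

We measure cost in the real-number model. An operation is any one of the following:

- an arithmetic, comparison or rounding step;
- an evaluation of $\exp$, $\log$, $\log\Gamma$, $\psi$ or $\psi'$;
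- an evaluation of one $\sigma_i$, one $V_i\sigma_i$, or one derivative of $\alpha_i$ of order at most two;
- a uniform, gamma or binomial draw.

Gamma and binomial variables have exact generators whose expected cost is bounded uniformly in their parameters (Devroye, 1986, Chs. IX–X).

**Theorem 4.5.** *Under (A) or (B), Algorithm 1 terminates almost surely and its output has law $P_t(x,\cdot)$. Uniformly in $x\in\Delta_K$ and $t>0$, the expected number of operations is at most*

$$
CK\big\{1+t\,(K+\theta)(K+\theta+S^2)\big\}\quad\text{under (A)},\qquad C(1+t)\quad\text{under (B)}.
$$

*Under (A) the constant $C$ is absolute.*

*Proof.* The acceptance probabilities lie in $[0,1]$ by (4.13). The proposed $\tau$ has density $\kappa(\tau)e^{-(\tau/h)^{1/4}}$ on $(0,T)$, and an atom of mass $e^{-(T/h)^{1/4}}$ at $T$. By (4.12), the law of $(\tau,z/|z|)$ restricted to the acceptance event is

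$$
\frac{\Phi(x)}{C_*}\Big[\mathbf 1_{\{\tau<T\}}\,r_\tau(x,dy)\,d\tau+\delta_T(d\tau)\,u_T(x,dy)\Big].
$$

The bracket has mass one by (4.14). It is therefore the law of the accepted pair. Since $\Phi\ge1$, each pass through steps 1–4 uses at most $C_*$ proposals on average.

A pass has $\tau=T$ with conditional probability $u_T(x,\Delta_K)\ge u_h(x,\Delta_K)\ge p_*$. The algorithm stops after at most $\lceil t/h\rceil$ such passes. So the expected total number of passes is at most $\lceil t/h\rceil/p_*$.

Let $f$ be continuous. By (4.14) at time $T$ and the semigroup property, the current value of $P_tf(x)$ is a bounded martingale along the passes. Its terminal value is $f$ evaluated at the output. This proves exactness.

It remains to bound the cost of one proposal. Under (B), the acceptance probability is a fixed finite formula, given by (4.3), (4.7), (4.8) and (4.11).

Under (A), the draws take $O(K)$ operations. For the acceptance probability, compute the densities of the one-coordinate measures with respect to $\delta_0+dz$. Each of $g_n$, $\mathcal Dg_n$, $g_n^{(1)}$, $\mathcal Dg_n^{(1)}$ and $g_n^{(2)}$ is a sum of products with at most two altered factors. Its density is thus a coefficient of total degree at most two in a product of $K$ polynomials in two formal variables. Such a coefficient can be computed in $O(K)$ operations. The same holds for $\mathcal D(E_ng_n)$, since $E_{n-e_i}=E_n+\sigma_i(y)/2$.

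The total expected cost under (A) is therefore $O(K(1+t/h))$, and substituting the value of $h$ gives the stated bound. ∎

## 5 Discussion

Theorem 3.4 contains the expansion of SJR as the case $d=0$ and answers their question about frequency-dependent selection. Theorems 4.1 and 4.5 reach non-polynomial selection and parent-dependent mutation, and they supply the exact transition sampler that SJR asked for, without a spectral analysis of the dual. By the Markov property, the diffusion can be sampled exactly on any finite grid. The expected cost is linear in the horizon and the number of grid points, however closely those points are spaced.

The results on cost are theoretical. The time scale $h$ is conservative, and the algorithm has not been implemented. The constant $C_*$, and $h$ in case (B), can be extracted from the elementary estimates above, but we have not computed numerical values for them.

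Two extensions remain open. One is parent-dependent mutation in which some off-diagonal rates vanish, as in stepwise models. There $\alpha_i(y)$ can be zero on part of a face, and the estimates of Lemma 4.4 degenerate. The other is exact simulation of bridges, which would need pointwise control of the density in (4.1).
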